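\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\p{\partial}
\def\G{\Gamma}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bD{\mathbb D}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\fM{\mathfrak M}
\def\fN{\mathfrak N}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{Abelian solutions of the Toda and Hirota equations\\
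and a conjecture of Krichever and Shiota}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every abelian solution of the $2D$ Toda lattice is
algebro-geometric, with no assumption on the shift vector or on the tau divisor.
For the linear problem of the discrete Hirota equation, with a Zariski dense shift
and coprime tau functions, we prove the conjecture of Krichever and Shiota, and we
describe the abelian solutions with arbitrary dependence on the discrete time.
\end{abstract}

\section{Introduction}

This paper is concerned with abelian solutions, in the sense of Krichever and
Shiota \cite{KS}, of the $2D$ Toda lattice
\begin{equation}\label{toda}
\p_t\p_\eta\varphi_n=e^{\varphi_{n-1}-\varphi_n}-e^{\varphi_n-\varphi_{n+1}}
\end{equation}
and of the bilinear discrete Hirota equation (BDHE). Let $X=\bC^d/\Lambda$ be an
abelian variety and $0\ne U\in\bC^d$. We write $f^+(z)=Tf(z)=f(z+U)$, and denote by
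$Y$ the Zariski closure of $\bZ U$ in $X$. A \emph{theta function} is a non-zero
entire function such that
\begin{equation}\label{mon}
\tau(z+\lambda)=e^{a_\lambda\cdot z+b_\lambda}\tau(z),\qquad\lambda\in\Lambda .
\end{equation}
Theta functions that occur in the same equation have the same $a_\lambda$, and when
they depend on parameters only $b_\lambda$ may vary. A solution of (\ref{toda}) is
\emph{abelian} if\footnote{The quotient is inverted with respect to \cite{KS}, to
agree with the signs in (\ref{toda}) and (\ref{lin}).}
\begin{equation}\label{ab}
\varphi_n=\ln\frac{\tau(z+nU,t,\eta)}{\tau(z+(n+1)U,t,\eta)},
\end{equation}
where $z$ is arbitrary and $\tau$ is a theta function depending holomorphically on
$(t,\eta)$ in a bidisc $\bD=\bD_t\times\bD_\eta$. The first auxiliary linear problem
of (\ref{toda}) is
\begin{equation}\label{lin}
\p_t\psi=\psi^+-u\psi,\qquad u=\p_t\ln(\tau/\tau^+).
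\end{equation}
A quotient $\psi=\sigma/\tau$ of theta functions solves it if and only if
\begin{equation}\label{semi}
\tau^+\p_t\sigma-\sigma\,\p_t\tau^+=\tau\sigma^+ .
\end{equation}
The corresponding equation for the BDHE is
\begin{equation}\label{disc0}
\tau(z+W,\nu)\sigma(z-W,\nu)=\tau(z-W,\nu)\sigma(z+W,\nu)+\tau(z,\nu+1)\sigma(z,\nu-1),
\end{equation}
and its potential is
\begin{equation}\label{pot}
\frac{\tau(z,\nu+1)\,\tau(z,\nu-1)}{\tau(z-W,\nu)\,\tau(z+W,\nu)} .
\end{equation}
In both cases $\sigma$ is the function $\tau_A$ of \cite{KS} multiplied by an
exponential, which absorbs the constants $p$ and $E$ used there.

For $d=1$ these are elliptic solutions. Their zeros move according to the
Ruijsenaars--Schneider system \cite{KZ} and its discrete time version \cite{KWZ}.
For the Riemann theta function, (\ref{semi}) and (\ref{disc0}) say that the Kummer
variety has a degenerate or an honest trisecant. Krichever \cite{Kr} proved that
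either condition characterizes Jacobians, as conjectured by Welters \cite{We};
see \cite{ACP} for an algebro-geometric treatment of the degenerate cases.

Arbitrary polarizations were considered in \cite{KSkp} for the KP equation, and in
\cite{KS} for (\ref{semi}) and (\ref{disc0}); see also the surveys \cite{KSs,Kr22}.
Theorem 1.1 of \cite{KS} says that a solution of (\ref{semi}) is rank one
algebro-geometric, with $X$ embedded in a generalized Jacobian, provided that
\begin{itemize}\itemsep0pt
\item[(i)] $\Lambda$ is the maximal lattice for which $\tau$ and $\sigma$ satisfy (\ref{mon});
\item[(ii)] the divisor of $\tau$ is reduced and irreducible at all times;
\item[(iii)] $Y=X$.
\end{itemize}
Krichever and Shiota conjectured the same for solutions of (\ref{disc0}) that are
meromorphic and quasiperiodic in $\nu$. They proved this \cite[Theorem 1.2]{KS}
under (i)--(iii), with $U=-2W$, when $\tau$ has a quasiperiod in $\nu$ that is a
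prime number larger than the dimension of the space of theta functions.

To state our results, let $\G$ be an integral projective curve of arithmetic genus
$g$, let $J(\G)$ be its generalized Jacobian, and let $\ol{\Pic}{}^{g-1}(\G)$ be the
projective scheme of torsion-free rank 1 sheaves with $\chi=0$ \cite{AK}. The
cohomology of a family of such sheaves $\cF$ is computed locally by a square matrix.
We denote its determinant by $\theta(\cF)$; see \cite{Es}. For smooth $\G$ this is
the Riemann theta function. The sign $\doteq$ means equality of divisors.

Our first result removes (ii) and (iii). For the lattice (\ref{toda}) itself it has
no hypothesis at all.

\begin{theo}\label{T1}
Let $U\neq0$ be arbitrary, and assume one of the following:
\begin{itemize}\itemsep0pt
\item[\rm(A)] $\tau(z,t)$ and $\sigma(z,t)$ satisfy (\ref{semi}), and their divisors
in $X\times\bD_t$ have no common component;
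\item[\rm(B)] $\tau(z,t,\eta)$ defines an abelian solution (\ref{ab}) of (\ref{toda}).
\end{itemize}
Then there are an integral projective curve $\G$, distinct smooth points $P_\pm$,
a homomorphism $i\colon Y\to J(\G)$ with $i(U)=\cO(P_+-P_-)$, and a rational map
$z\mapsto\cF_z$ from $X$ to $\ol{\Pic}{}^{g-1}(\G)$ with
$\cF_{z+y}=\cF_z\otimes i(y)$ for $y\in Y$, such that
\begin{equation}\label{concl}
\tau(z,t,\eta)\doteq\rho(z,t,\eta)\,\theta\bigl(\cF_z\otimes\exp(tV_++\eta V_-)\bigr).
\end{equation}
Here the divisor of $\rho$ is $U$-invariant, $V_\pm\in H^1(\G,\cO)$ are classes of
simple poles at $P_\pm$, and $\eta$ is absent in case {\rm(A)}.

If $Y=X$, then $\cF_z=\cF\otimes i(z)$ and $\rho$ does not depend on $z$. In case
{\rm(A)} the function $\sigma$ then has the same form with another sheaf $\cF$, and
{\rm(i)} implies that $i$ is injective.
\end{theo}

Condition (ii) implies the coprimality in (A), except when $\sigma$ and $\tau$ have
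the same divisor in $X$. That case has to be excluded in \cite{KS} as well, since
$\tau=f(z)$, $\sigma=e^tf(z)$ solve (\ref{semi}) for any theta function $f$.
Remark \ref{ex} gives a less trivial example showing that coprimality is needed.

We turn to the discrete case. Fix $\nu$ and put $U=-2W$,
$\tau_j(z)=\tau(z-jW,\nu-j)$ and $\sigma_j(z)=\sigma(z-(j+1)W,\nu-j-1)$.
Then (\ref{disc0}) becomes
\begin{equation}\label{disc}
\tau_j^+\sigma_{j+1}=\tau_{j+1}\sigma_j^+-\tau_{j+1}^+\sigma_j,\qquad j\in\bZ .
\end{equation}
The next theorem assumes nothing about the dependence on $j$.

\begin{theo}\label{T2}
Let $Y=X$, and let theta functions $\tau_j,\sigma_j$ satisfy (\ref{disc}). Assume that
for each $j$ the divisors of $\tau_{j+1}$ and $\sigma_j$ have no common component.
Then there are an integral projective curve $\G$, distinct smooth points $P_\pm$,
a homomorphism $i\colon X\to J(\G)$ with $i(U)=\cO(P_+-P_-)$, and sheaves
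$\cF_j,\cF'_j\in\ol{\Pic}{}^{g-1}(\G)$ such that
\[
\tau_j(z)\doteq\theta(\cF_j\otimes i(z)),\qquad
\sigma_j(z)\doteq\theta(\cF'_j\otimes i(z)).
\]
The sheaves $\cF_{j+1}$ and $\cF'_j$ are subsheaves of colength one in $\cF_j(P_+)$,
with intersection $\cF'_{j+1}(-P_+)$. The two quotients are supported at points $Q_j$
and $Q'$ of $\G\setminus\{P_\pm\}$, where $Q'$ does not depend on $j$.
If the potential (\ref{pot}) is $\Lambda$-periodic, neither does $Q_j$.
Condition {\rm(i)} implies that $i$ is injective.
\end{theo}

The points $Q_j$ have to be allowed to move. Indeed, by Fay's identity \cite{Fay} any
sequence of general points on a smooth curve gives a solution of (\ref{disc}), after
$\tau_j$ and $\sigma_j$ are multiplied by suitable exponentials. Theorem \ref{T2}
also allows $Q_j$ to be singular. For quasiperiodic solutions we obtain the stronger
conclusion of \cite[Theorem 1.2]{KS}, a linear flow defined by three smooth points.
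We treat both usual meanings of the word ``quasiperiodic''.

\begin{theo}\label{T3}
Let $Y=X$, and let $\tau(z,\nu)$, $\sigma(z,\nu)$ be a solution of (\ref{disc0}) that
is meromorphic in $\nu\in\bC$. Assume that for general $\nu$ the two divisors have no
common component, and that one of the following holds:
\begin{itemize}\itemsep0pt
\item[\rm(a)] the potential (\ref{pot}) is $\Lambda$-periodic, and
$\tau(z,\nu+N)=c(\nu)e^{a\cdot z}\tau(z,\nu)$ for some real $N\ne0$;
\item[\rm(b)] $\tau(z,\nu)=\vartheta(\iota z+\nu V)$, where $\vartheta$ is a theta
function on an abelian variety $X'$, $\iota\colon X\to X'$ is a homomorphism,
and $V$ is a vector.
\end{itemize}
Then, for $\nu$ outside a countable set, the data $(\G,P_\pm,i)$ of Theorem \ref{T2}
can be chosen independent of $\nu$, and with a smooth point $P_0$ such that
$\cF_j=\cF_0(jP_+-jP_0)$ for all $j$.
\end{theo}

The $\Lambda$-periodicity of the potential, and a general shift of $\nu$, are also
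used in \cite[Section 4]{KS}. Unlike Theorem \ref{T1}, the last two theorems keep the
assumption $Y=X$. As stated they are false without it. Remark \ref{last} says what
remains true and what we leave open.

Section 2 follows the method of \cite{Sh,Kr,KS}. Its new points are the treatment of
multiple components and of the locus $\bigcap_n\{\tau(z+nU)=0\}$. In Section 3 we
show that a curve of Bloch functions with prescribed poles forces a divisor to be
algebro-geometric. This is an analogue of the Gunning--Welters criterion
\cite{Gu,We}. In Section 4 the curve is found without a formal wave function: $n$
steps of the discrete evolution give a family of Bloch functions of length $n$, and
$n$ is arbitrary. The use of Mukai's Fourier transform in this subject goes back to
\cite{Na,Ro}; for difference operators on elliptic curves see \cite{BN,Pe}.

\section{Construction of the wave function}

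In this section we assume (A) or (B). In case (A), $\bD_\eta$ is a point.
We write $f_n=T^nf$ and
\[
\Pi_n=(\p_t+u_{n-1})\cdots(\p_t+u_0),
\]
so that (\ref{lin}) gives $\psi_n=\Pi_n\psi$. Let $D$ be the divisor of $\tau$ on
$X\times\bD$ minus its largest $U$-invariant effective subdivisor. Let $\tau^\circ$
be a holomorphic function on $\bC^d\times\bD$ with divisor $D$. The function
$u-\p_t\ln(\tau^\circ/\tau^\circ_1)$ is holomorphic.

\begin{lem}\label{local}
No component of $D$ is $\p_t$-invariant. For $n\ge1$ the coefficients of
$\tau^\circ_n\Pi_n$ are holomorphic on the set $\tau^\circ\ne0$.
\end{lem}

\begin{proof}
It suffices to work at a general point of a prime divisor $Z\subset X\times\bD$.
The sequence of orders along $Z$ of the translates of a theta function is either
finitely supported or periodic.

\emph{Case} (A). Put $a_n=\ord_Z\tau_n$ and $b_n=\ord_Z\sigma_n$, so that $a_nb_n=0$.
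Let $\Wr(f,g)=f\p_tg-g\p_tf$. Suppose that $Z$ is $\p_t$-invariant. Then (\ref{semi})
gives $a_n+b_{n+1}\ge a_{n+1}+b_n$. Thus $b_n-a_n$ is non-decreasing, hence constant,
and so are $a_n$ and $b_n$. Therefore $Z$ is not a component of $D$, and the $u_n$
have no pole on $Z$.

Suppose that $Z$ is not $\p_t$-invariant. If all $a_n$ were positive, (\ref{semi})
would give $a_{n+1}=a_n+1$ for all $n$, which is impossible. Hence
$a_n=\ord_Z\tau_n^\circ$. Also $a_{n+1}b_n=0$, because otherwise (\ref{semi}) gives
$a_n+b_{n+1}>0$. Let $a_0=0$ and let $\psi$ be a holomorphic germ. Put
$\phi_n=\tau_n\Pi_n\psi$ and $\rho_n=\Wr(\sigma_n,\phi_n)/\tau_n$. Then
\begin{equation}\label{four}
\begin{aligned}
\tau_n\phi_{n+1}&=\Wr(\tau_{n+1},\phi_n),&\qquad
\sigma_n\phi_{n+1}&=\sigma_{n+1}\phi_n+\tau_{n+1}\rho_n,\\
\tau_{n+1}\rho_{n+1}&=\Wr(\sigma_{n+1},\phi_{n+1}),&
\sigma_n\rho_{n+1}&=\Wr(\sigma_{n+1},\rho_n).
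\end{aligned}
\end{equation}
The left column holds by definition. The upper right identity follows from
(\ref{semi}). The lower right one is obtained from it by dividing by
$\tau_{n+1}\sigma_{n+1}$ and differentiating. In each row, one of the two factors on
the left-hand sides is a unit. By induction $\phi_n$ and $\rho_n$ are holomorphic
for all $n\ge0$. (This use of two formulas with coprime denominators is familiar
from the Laurent phenomenon \cite{FZ}.)

\emph{Case} (B). Put $a_n=\ord_Z\tau_n^\circ$, so that $\min a_n=0$. Put
$r=\tau_1\tau_{-1}/\tau^2$, so that $\ord_Zr_n=a_{n+1}+a_{n-1}-2a_n$. Equation
(\ref{toda}) reads $\p_\eta u_n=r_n-r_{n+1}$. Hence $\p_t\p_\eta\ln\tau_n-r_n$ does
not depend on $n$. Taking an $n$ with $a_n=0$, we see that
$\p_t\p_\eta\ln\tau^\circ_n-r_n$ is holomorphic for all $n$.

If $Z$ is invariant under $\p_t$ or $\p_\eta$, then all $r_n$ are holomorphic. The
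bounded sequence $a_n$ is then convex, so it is zero. Otherwise $r_n$ has a pole of
order exactly two whenever $a_n>0$. If $0$ and $m+1$ are consecutive zeros of the
sequence, this gives $a_n=n(m+1-n)$ for $0\le n\le m+1$. So $r_0$ and $r_{m+1}$
vanish to order at least $m$. Since $(\p_t+u_n)r_n=r_n(\p_t+u_{n-1})$, the
$\eta$-derivative of $\Pi_{m+1}$ telescopes:
\[
\p_\eta\Pi_{m+1}=(\p_t+u_m)\cdots(\p_t+u_1)\,r_0-r_{m+1}\Pi_m .
\]
The right-hand side is holomorphic, because the $u_n$ have at most simple poles.
As $\p_\eta$ is transversal to $Z$, the operator $\Pi_{m+1}$ is holomorphic.

For $n\le m$ the kernel of $\Pi_n$ lies in that of $\Pi_{m+1}$. It therefore has a
holomorphic basis $f^1,\dots,f^n$, whose Wronskian is $\tau_n^\circ$ times a unit.
The formula $\Pi_n\psi=\Wr(f^1,\dots,f^n,\psi)/\Wr(f^1,\dots,f^n)$ proves the lemma
for these $n$. For larger $n$ we compose such operators.
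\end{proof}

\begin{lem}\label{wave}
After shrinking $\bD$, there are formal series $\psi=\sum_{s\ge0}\xi_sk^{-s}$ and
$\beta=\sum_{s\ge1}\beta_sk^{-s}$ such that
\begin{equation}\label{wv}
(\p_t+k+u)\psi=k\psi^+,\qquad
\psi(z+\lambda)=e^{\beta(\lambda)}\psi(z),\quad\lambda\in\Lambda .
\end{equation}
Here $\xi_0=\xi_0(t,\eta)$ has no zeros, the $\tau^\circ\xi_s$ are holomorphic on
$\bC^d\times\bD$, and the $\beta_s$ are antilinear forms on $\bC^d$, holomorphic in
$\eta$ and independent of $t$.
\end{lem}

\begin{proof}
\emph{Step 1: a blow-up.} The functions $\p_t^l\tau^\circ_n|_{t=0}$, for $l\ge0$ and
$n\in\bZ$, generate an ideal sheaf on $X\times\bD_\eta$. It is $Y$-invariant, so it
comes from $(X/Y)\times\bD_\eta$. By Hironaka's theorem it becomes invertible on a
smooth modification $\wt B$ of the latter. Let $\wt X\to\wt B$ be the pull-back of
the $Y$-bundle $X\times\bD_\eta$. Let $\wt\tau$ be $\tau^\circ$ divided by a local
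generator of the ideal on $\wt B$.

The common zeros of all $\wt\tau_n$ form the preimage of an analytic set
$\Sigma\subset\wt B\times\bD_t$. By construction $\Sigma$ contains no disc
$\{b\}\times\bD_t$. Since $D$ has no invariant subdivisor, $\Sigma$ has codimension
at least two. The exceptional divisors are $\p_t$-invariant, so the $u_n$ have no
poles on them. Hence Lemma \ref{local} holds with $\wt\tau$ in place of $\tau^\circ$.

\emph{Step 2: solutions on charts.} A \emph{chart} is the preimage
$\Omega\subset\wt X\times\bD_t$ of a small polydisc disjoint from $\Sigma$. Let
$Y^0$ be the identity component of $Y$. Choose a space $\mathfrak b$ of antilinear
forms on $\bC^d$ that restricts isomorphically onto the antilinear forms on
${\rm Lie}\,Y$. Then $H^1(\Omega,\cO)=\mathfrak b\otimes\cO(\Omega)$.
With $\Delta=T-1$, we have to solve
\begin{equation}\label{rec}
\Delta\xi_{l+1}=(\p_t+u)\xi_l .
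\end{equation}
We take $\xi_0=1$, and allow ourselves to add a function of $(t,\eta)$ to $u$.
This is undone at the end by rescaling $\psi$.

We prove the following by induction on $s$. There are
$\beta_1,\dots,\beta_s\in\mathfrak b\otimes\cO(\bD)$, all but the last independent
of $t$. On each chart there is $\psi=\sum_{l\le s}\xi_lk^{-l}$, with $\wt\tau\xi_l$
holomorphic, that has multipliers $e^\beta$ modulo $k^{-s-1}$ and satisfies
(\ref{rec}) for $l<s$. Finally, any two such $\psi$ differ, modulo $k^{-s-1}$, by a
holomorphic $Y$-invariant factor
\begin{equation}\label{fac}
1+c_1k^{-1}+\dots+c_sk^{-s},\qquad\p_tc_l=0\ \text{ for }l<s .
\end{equation}

Assume this for $s$, and put $f=(\p_t+u)\xi_s$. At any point of a chart there is
$n\ge0$ with $\wt\tau_{-n}\ne0$. The sum $f_{-1}+\dots+f_{-n}$ is the coefficient of
$k^{-s-1}$ in
\[
k^{-n}(\p_t+k+u_{-1})\cdots(\p_t+k+u_{-n})\,T^{-n}\psi .
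\]
By Lemma \ref{local} its poles are bounded by $\dv\wt\tau$. The same lemma, applied
between two indices at which $\wt\tau$ does not vanish, shows that its polar part
$\mu$ does not depend on $n$. The polar part of $f$ is $\Delta\mu$. Any solution
$\xi_{s+1}$ of (\ref{rec}) with $\wt\tau\xi_{s+1}$ holomorphic has polar part $\mu$,
and likewise for the earlier coefficients. By linearity, the requirement that the
coefficient of $k^{-s-1}$ have polar part $\mu$ is preserved under multiplication by
the factors (\ref{fac}). These include the multipliers $e^{\beta(\lambda)}$.

Thus $\psi$ extends locally to a section modulo $k^{-s-2}$ with multipliers $e^\beta$
that meets this requirement. The obstruction to doing so on the whole chart lies in
$H^1(\Omega,\cO)$, and it is not changed by the factors (\ref{fac}). So the
obstructions glue to a holomorphic $\mathfrak b$-valued function on the complement
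of the preimage of $\Sigma$. By Hartogs' theorem and compactness it depends only on
$(t,\eta)$. We choose $\beta_{s+1}$ to cancel it, and obtain $\xi_{s+1}$.

The function $R=\Delta\xi_{s+1}-f$ is holomorphic, with additive periods
$-\p_t\beta_s(\lambda)$. It is therefore affine linear along ${\rm Lie}\,Y$. Since
$\beta_s\in\mathfrak b$, this forces $\p_t\beta_s=0$, and $R$ is $Y^0$-invariant.
The finite group $Y/Y^0$ is generated by $U$. Hence $R=R_0+\Delta h$, where $h$ is
holomorphic and $R_0$ is the average of $R$. Subtract $h$ from $\xi_{s+1}$.
If $s\ge1$, multiplication of the series by $1+ck^{-s}$, with $\p_tc=R_0$, removes
$R_0$. If $s=0$, the averages $R_0$ glue to a function of $(t,\eta)$, which we add
to $u$.

For uniqueness, two solutions at level $s+1$ differ by a factor (\ref{fac}) and a
term $hk^{-s-1}$, where $h$ is holomorphic and $\Delta h=\p_tc_s$. Averaging shows
that both sides vanish. This completes the induction. Each step changes only $\xi_s$
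and $\xi_{s+1}$. So on each chart we get a formal solution, unique up to a
$Y$-invariant factor independent of $t$.

\emph{Step 3: gluing.} By uniqueness, these solutions can be continued along paths
in the punctured discs $(\{b\}\times\bD_t)\setminus\Sigma$. The monodromy along a
loop is a series whose coefficients are holomorphic germs at $b$. It equals $1$,
because over a general nearby point the loop bounds a disc disjoint from $\Sigma$.
Applying Hartogs' theorem, we get solutions over $O\times\bD_t$ for all small open
sets $O\subset\wt B$.

The logarithms of the transition factors give classes in $H^1(\wt B,\cO)$. This
group is unchanged by modifications. So the classes are represented by antilinear
forms on $\bC^d/{\rm Lie}\,Y$, which form a series $\beta'$. Multiplying the local
solutions by functions with multipliers $e^{\beta'}$, we obtain a global series
$\psi$. It has multipliers $e^{\beta+\beta'}$ and satisfies
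$(\p_t+k+u)\psi=k'\psi^+$, where $k'=ke^{-\beta'(U)}$. Then $e^{(k-k')t}\psi$
satisfies (\ref{wv}) in the variable $k'$. Finally, $\wt X\to X\times\bD_\eta$ is an
isomorphism outside codimension two, so the $\tau^\circ\xi_s$ are holomorphic on
$\bC^d\times\bD$.
\end{proof}

\section{The spectral curve and commuting difference operators}

\subsection{Bloch solutions}

In this subsection and the next there is no time variable. Let $K=\bC(X)$ and
$\wh X=\Pic^0(X)$, and let $\cP$ be the Poincar\'e bundle. A \emph{linearization} of
a sheaf $\cE$ on $X$ is an isomorphism $T\colon t_U^*\cE\to\cE$. The linearized
bundles $(P,T)$ with $P\in\wh X$ form a principal $\bC^*$-bundle $G$ over $\wh X$,
associated with $\cP|_{U\times\wh X}$. Let $\ol G=G\cup G_+\cup G_-$ be the
corresponding $\mathbb P^1$-bundle. The tautological $T$ has a simple pole on $G_+$
and a simple zero on $G_-$, and $G_+-G_-$ is numerically trivial.

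A function with constant multipliers is a section of a point of $G$. The multipliers
$e^{\beta(\lambda)}$, together with $T\psi=k\psi^+$, give local coordinates
$(\beta,k^{-1})$ near $G_+$.

We use the following theorem of Mukai \cite[Examples 2.9 and 3.2]{Mu}. The functor
$\Phi(\cG)=p_{X*}(\cP\otimes\cG)$ is an exact equivalence from sheaves of finite
length on $\wh X$ to iterated extensions of bundles in $\Pic^0(X)$. Since
$t_U^*\Phi(\cG)=\Phi(\cG\otimes\cP|_{U\times\wh X})$, a linearization of $\Phi(\cG)$
is the same thing as a structure of $\cO_G$-module on $\cG$.

Fix an effective divisor $D$ on $X$, and put $D^+=t_U^*D$. A \emph{pole condition} is
a pair $(S,H)$, where $S=s_0+\dots+s_nT^n\in K[T]$ and $H$ is a divisor. A section
$\psi$ satisfies it if the poles of $S\psi$ are bounded by $H$. A finite set $\cS$ of
pole conditions containing $(1,D)$ is \emph{admissible} if, for every prime divisor
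$Z\subset X$,
\begin{itemize}\itemsep0pt
\item[$(+)$] there is $(S,H)\in\cS$ such that $Z-nU$ has multiplicity zero in
$\dv s_n+H$, where $n$ is the order of $S$;
\item[$(-)$] there is $(S,H)\in\cS$ such that $Z$ has multiplicity zero in
$\dv s_0+H+D^+-D$.
\end{itemize}
The pair $(1,D)$ already serves for all $Z$ except the components of $D$ in $(+)$,
and those of $D^+$ in $(-)$.

Let $\cG$ be a coherent sheaf on $\ol G$. A \emph{Bloch solution with values in}
$\cG$ is a section of $\cP(D)\otimes\cG$ on $X\times\ol G$ that satisfies the
conditions in $\cS$. Near $G_+$ the operator $S$ is read as $k^{-n}S$. There is a
coherent sheaf $\cC$ on $\ol G$ such that
\begin{equation}\label{corep}
{\rm Hom}(\cC,\cG)=\{\text{Bloch solutions with values in }\cG\}.
\end{equation}
Indeed, the right-hand side is the kernel of a natural map between functors
$\cG\mapsto H^0(\mathcal H\otimes\cG)$. Here $\mathcal H$ is $\cP(D)$, or a sum of
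sheaves $(\cP(H')/\cP(H))(nG_+)$ with $H'$ large. These sheaves are flat over
$\ol G$, so the functors are corepresentable \cite[7.7.6]{EGA}, and $\cC$ is a
cokernel. The same construction applies to holomorphic families of conditions.

\begin{lem}\label{inf}
Let $\cS$ be admissible, and suppose that $\Supp\cC$ has positive dimension at a point
of $G_+$. Then exactly one irreducible component $\G_0$ of $\Supp\cC$ meets
$G_+\cup G_-$. It is a curve. It meets each of $G_\pm$ transversally at a single
smooth point $P_\pm$, and $\cC\simeq\cO_{\G_0}$ near these points. The Bloch
solutions at $P_+$ and $P_-$ have divisors $0$ and $D^+-D$, respectively.
\end{lem}

\begin{proof}
Let $\cG$ be a sheaf of finite length on $G_+\simeq\wh X$. Only the leading terms of
the operators survive there. By $(+)$, a Bloch solution has no poles, so it lies in
$H^0(\Phi(\cG))={\rm Hom}(\bC_0,\cG)$. Hence $\cC|_{G_+}$ is zero or the length one
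skyscraper at the origin. On $G_-$ only the terms $s_0$ survive, and by $(-)$ a Bloch
solution is a section of $\Phi(\cG)(D-D^+)$. Hence $\cC|_{G_-}$ is zero or the length
one skyscraper at $\cO(D^+-D)$.

Near each of these two points, $\cC$ is therefore the structure sheaf of a subscheme
whose maximal ideal is generated by the equation of $G_\pm$. Such a germ is either
Artinian or a smooth transversal curve. At $P_+$ it is a curve by assumption. Its
closure $\G_0$ has $\G_0\cdot G_-=\G_0\cdot G_+=1$, so it passes through $P_-$.
\end{proof}

\subsection{Commuting difference operators}

We keep the assumptions of Lemma \ref{inf}. Let $C$ be the normalization of $\G_0$,
and $\cR=\cO(C\setminus\{P_\pm\})$. The pull-back of $\cC$ to $C$, modulo torsion, is
a line bundle $\cL$. Put $\cN=\cP\otimes\cL$ on $X\times C$. By (\ref{corep}) we get a
Bloch solution $\psi\in H^0(\cN(D))$ that vanishes identically on no fibre
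$X\times\{\gamma\}$. Put
\[
\fN=H^0(C_K\setminus\{P_\pm\},\cN),\qquad\fM=K[T,T^{-1}]\,\psi\subset\fN .
\]
The section $T^n\psi$ has order $-n$ at $P_+$ and order $n$ at $P_-$. So the
$T^n\psi$ form a $K$-basis of $\fM$, and $\dim_K\fN/\fM<\infty$.

\begin{lem}\label{ring}
The set $\cA=\{a\in\cR\mid a\psi\in\fM\}$ is a subalgebra of finite codimension in
$\cR$.
\end{lem}

\begin{proof}
It is a subalgebra because $T$ commutes with $\cR$. For a prime divisor $Z$, let
$\fN_Z\subset\fN$ consist of the sections with no pole along $Z\times C$. Let $m$
bound the orders of the operators in $\cS$, and let $l>m$. Apply $(+)$ to $Z+lU$ and
$(-)$ to $Z-lU$. We get elements $T^{l-n}(fS\psi)$ and $T^{-l}(fS\psi)$ of
$\fM\cap\fN_Z$, where $f$ is a local equation of $H$ in each case. Each has a pole of
order $l$ at one of the points $P_\pm$ and no pole at the other. By the last
assertion of Lemma \ref{inf}, its leading coefficient is a unit at $Z$.

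Subtracting multiples of these, we can reduce any element of $\fN_Z$, modulo $\fM$,
to an element of $\fN_Z$ with poles of order at most $m$. Let $\mathcal Q$ be the
image of $p_{X*}\cN(mP_++mP_-)$ in the constant sheaf $\fN/\fM$. It is coherent and
torsion-free. For $a\in\cR$ the class of $a\psi$ lies in $\mathcal Q(D)$ at every
$Z$. So $\cR/\cA$ embeds in the finite-dimensional space
$H^0(X,\mathcal Q^{**}(D))$.
\end{proof}

For $a\in\cA$ we have $a\psi=L_a\psi$ with a unique $L_a\in K[T,T^{-1}]$, and these
operators commute. The algebra $\cA$ contains a non-zero ideal of $\cR$, namely the
annihilator of $\cR/\cA$. Thus $\G={\rm Spec}\,\cA\cup\{P_\pm\}$ is an integral
projective curve with normalization $\pi\colon C\to\G$. The module $\fM$ defines a
subsheaf $\cM\subset\pi_*\cN$ on $\G_K$, equal to $\cN$ near $P_\pm$, with
\begin{equation}\label{filt}
H^0\bigl(\cM(nP_+-lP_-)\bigr)=\bigoplus_{l\le s\le n}K\,T^s\psi .
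\end{equation}
So $\cM(-P_+)$ has $h^0=h^1=0$. It defines a rational map $z\mapsto\cF_z$ from $X$ to
$\ol{\Pic}{}^{g-1}(\G)$, and $T$ gives $\cF_{z+U}\simeq\cF_z(P_+-P_-)$.

\begin{lem}\label{hom}
The divisor $D-\dv\theta(\cF_z)$ is $U$-invariant. There is a homomorphism
$i\colon Y\to J(\G)$ with $i(U)=\cO(P_+-P_-)$ and $\cF_{z+y}=\cF_z\otimes i(y)$.
\end{lem}

\begin{proof}
Extend $\cM$ over the local ring of a prime divisor $Z$, as a subsheaf of $\pi_*\cN$
with flat quotient. Its cohomology is computed by a matrix with one more column than
rows. The maximal minors give a section $f\psi$ of $\cM$, with $f\in K^*$. Adding the
row of evaluation at $P_\pm$ gives a matrix computing the cohomology of
$\cM(-P_\pm)$. So the values of $f\psi$ at $P_+$ and $P_-$ are $\theta(\cF_z)$ and
$\theta(\cF_{z+U})$, up to units. By Lemma \ref{inf},
$\dv\theta(\cF_{z+U})-\dv\theta(\cF_z)=D^+-D$. This is the first assertion.

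The pairs $(y,I)\in X\times J(\G)$ with $\cF_{z+y}\simeq\cF_z\otimes I$ for general
$z$ form an algebraic subgroup, which contains $(U,\cO(P_+-P_-))$. It suffices to
show that it projects injectively to $X$. Let $\cF_z\otimes I\simeq\cF_z$. Pulling
back to $C$ modulo torsion shows that $\pi^*I$ is trivial. So $I$ embeds in
$\pi_*\cO_C$, with stalks $h\cO_\G$ at the singular points, for some $h\in\cR$
invertible above them. The isomorphism $I\cM_z\simeq\cM_z$ extends to an automorphism
of the line bundle $\cO_C\cM_z$, so it is a scalar. Hence $h\fM\subset\fM$. Thus
$h\in\cA$, and $I$ is trivial.
\end{proof}

\begin{lem}\label{dense}
Let $Y=X$. Then there is a sheaf $\cF$ on $\G_0$ with $\chi(\cF)=0$, contained in the
direct image of $\cL(-P_+)$ and generating it over $\cO_C$, such that
\[
\fM=H^0\bigl((\G_0)_K\setminus\{P_\pm\},\cF\otimes\cP\bigr),\qquad
D=\dv\theta(\cF\otimes\cP_z).
\]
\end{lem}

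\begin{proof}
The divisor of common zeros of the $T^n\psi$ on $X\times(C\setminus\{P_\pm\})$ is
$U$-invariant. It is therefore a union of fibres $X\times\{\gamma\}$, so it is empty.
Thus $\cO_C\cM=\cN$, and $\pi^*i(z)\simeq\cP_z|_C$.

By the seesaw principle, the line bundle on $X\times\G$ that represents $i$,
normalized along $X\times P_+$, pulls back to $\cP$. It defines a morphism
$\G\to\wh X$. The isomorphism $i(U)\simeq\cO(P_+-P_-)$, suitably scaled, lifts it to
$\ol G$. Hence $C\to\G_0$ factors through $\G$, and $i(z)=\cP_z|_\G$.

Now $\cM\otimes\cP^{-1}\subset\pi_*\cL$ defines a $U$-invariant rational map from $X$
to a Quot scheme. This map is constant. Its value, twisted by $-P_+$ and pushed
forward to $\G_0$, is $\cF$. The formula for $D$ follows from Lemma \ref{hom}, since
$X$ has no non-zero $U$-invariant divisors.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We return to the notation of Section 2. Put $\Psi=e^{kt}\psi$, with $\psi$ from
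Lemma \ref{wave}, and let $T$ act on it as $k$ times the shift. Then
$\p_t\Psi=(T-u)\Psi$.

\emph{The pole conditions.} After shrinking $\bD$, choose a divisor $H$ on $X$ such
that $\cO(H\times\bD-D)$ is generated by its global sections $h$. For any solution of
(\ref{lin}) with poles bounded by $D$, the poles of
\[
\p_t^n(h\Psi)=S_{h,n}\Psi,\qquad S_{h,n}=hT^n+\dots+\bigl((\p_t-u)^nh\bigr),
\]
are bounded by $H$. Fix a general $(t,\eta)$. The fibre of $D$ has no $U$-invariant
subdivisor, so the pairs $(S_{h,n},H)$ satisfy $(+)$. Choose local equations $f,f'$
of $D,D^+$ with $u=\p_t\ln(f/f')$. The last coefficient of $S_{h,n}$ is
$(f/f')\,\p_t^n(hf'/f)$. By Lemma \ref{local}, no prime divisor of the fibre is a
zero of all $\p_t^nf'$. This gives $(-)$. So finitely many of these pairs, together
with $(1,D)$, form an admissible set.

By (\ref{corep}), $\psi$ gives surjections from $\cC$ to $\bC[k^{-1}]/(k^{-s})$ for
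all $s$. So Lemmas \ref{inf}--\ref{hom} apply, and $\G_0$ is given near $P_+$ by
$\beta=\beta(k)$. In particular $\G_0$ does not depend on $t$.

In case (B), put $\Psi'=(\p_\eta+rT^{-1})\Psi$. By (\ref{toda}) it solves
(\ref{lin}). It is holomorphic where $\tau^\circ\ne0$, so by Lemma \ref{local} its
poles are bounded by $D$. For $\varepsilon^2=0$, the series
$\Psi+\varepsilon\Psi'$ satisfies the pole conditions and has multipliers
$e^{\beta+\varepsilon\p_\eta\beta}$. Since $\cC\simeq\cO_{\G_0}$ near $P_+$, we get
$\p_\eta\beta=0$ and $\Psi'=c(t,\eta,k)\Psi$. So $\G_0$ does not depend on $\eta$.

\emph{The ring $\cA$ is constant.} For any $a\in\cR$ there is a unique formal
operator $L_a=\sum_{s\le n}l_sT^s$ with $L_a\Psi=a\Psi$. Its coefficients are
meromorphic on $X\times\bD$, with poles on translates of $D$. It satisfies
\begin{equation}\label{lax}
\p_tL_a=[T-u,L_a],\qquad\p_\eta L_a=-[rT^{-1},L_a].
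\end{equation}
Suppose that $a\in\cA$ at a general point $(t_0,\eta_0)$, say $l_s=0$ there for
$s<-m$, with $m\geq0$. The first equation expresses $\p_tl_s$ linearly through $l_s$
and $l_{s-1}$. So these coefficients vanish for all $t$ when $\eta=\eta_0$.

Suppose that they vanish modulo $(\eta-\eta_0)^q$, and compute modulo this power.
The first equation shows that $l_{-m}/(r_0r_{-1}\cdots r_{1-m})$ does not depend on
$t$. Its Taylor coefficients in $\eta$ have poles only on translates of
$D|_{\eta=\eta_0}$, and these have no $\p_t$-invariant component. So the quotient
does not depend on $z$. Then $[rT^{-1},L_a]$ has no term $T^{-m-1}$. The second
equation now shows that $l_s\equiv0$ modulo $(\eta-\eta_0)^{q+1}$ for $s<-m$.
Hence $L_a$ is a finite operator for all $(t,\eta)$. So $\cA$ and $\G$ are the same
for all general $(t,\eta)$.

\emph{The flows are linear.} This is the argument of \cite{Mum}. By (\ref{filt}),
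$\cM$ is determined by $K[T,T^{-1}]$, with its two filtrations and the right action
of the $L_a$. So it depends meromorphically on $(z,t,\eta)$. By (\ref{lax}), the
formulas
\[
\nabla_tS=\p_tS+S(T-u),\qquad\nabla_\eta S=\p_\eta S-SrT^{-1}
\]
define $\cA$-linear connections on it.

The first is regular away from $P_+$, and $\nabla_t-k$ is regular near $P_+$. The
second is regular away from $P_-$. At $P_-$ the Bloch solution is proportional to
$\tau^+/\tau$, whose multipliers do not depend on $(t,\eta)$. Since
$rT^{-1}(\tau^+/\tau)=\tau^+/\tau$, the polar part of $\nabla_\eta$ is a simple pole
independent of $(z,t,\eta)$. Hence the Kodaira--Spencer classes of $\cM$ along $\p_t$
and $\p_\eta$ are the images of constant classes $V_\pm\in H^1(\G,\cO)$. The sheaf at
time $(t,\eta)$ is therefore $\cF_z\otimes\exp(tV_++\eta V_-)$.

Lemma \ref{hom} now gives (\ref{concl}) for general $(t,\eta)$. Divisors pulled back
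from $\bD$ are $U$-invariant, so (\ref{concl}) holds on $X\times\bD$.

\emph{The case $Y=X$.} By Lemma \ref{dense} we may replace $\G$ by $\G_0$ and take
$i(z)=\cP_z$. In case (A), consider $(T-\tau\sigma^+/(\tau^+\sigma))\Psi$. It is
$\rho_0/\sigma$ in the notation of (\ref{four}). By the proof of Lemma \ref{local},
it has poles bounded by $\dv\sigma$ and solves (\ref{lin}) with $\sigma$ in place of
$\tau$. That proof also shows that the $\p_t$-invariant part of $\dv\sigma$ is
$U$-invariant, hence zero. So the argument above applies to $\sigma$, with the same
$\beta$ and hence the same $\G_0$. The kernel of $i$ then preserves both divisors,
and it is trivial under (i).\qed

\begin{rem}\label{ex}
Let $d=1$, let $U$ be non-torsion, and let $\mathsf s$ be the Weierstrass sigma
function. For $x=z+t$ and an integer $c\ge3$, put
\[
\tau=\mathsf s(x-U)^c\,\mathsf s(x-2U),\qquad
\sigma=e^{pz+Et}\,\mathsf s(x-U)^c\,\mathsf s(x).
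\]
For $\psi=\sigma/\tau$ we have $\p_t\ln\psi+u=E+(1-c)(\zeta(x)-\zeta(x-U))$.
The quotient $\psi^+/\psi$ is an elliptic function with simple poles at $0$ and $U$.
So (\ref{semi}) holds for suitable $p$ and $E$. If $\tau$ had the form
(\ref{concl}), its Baker--Akhiezer function would give a series as in
Lemma \ref{wave}. Then $\Pi_3$ would be holomorphic at $x=0$, where
$\tau_0\tau_3\ne0$. But $\Pi_3(1)=c(c-2)x^{-3}+O(x^{-2})$.
\end{rem}

\section{The fully discrete case}

From now on $Y=X$, and the subscript $j$ is the discrete time. We use three
consequences of density.

First, the translates of a prime divisor by the multiples of $U$ are distinct.
Second, a linearized coherent sheaf on $X$ is locally free, and a rational
homomorphism of such sheaves that commutes with $T$ is regular. In both cases the
exceptional set would be a proper closed $U$-invariant subset. Third, $G$ contains no
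complete curve. The normalization $C'$ of such a curve would map non-constantly to
$\wh X$, and this would give a non-zero homomorphism $X\to J(C')$ that kills $U$.

\subsection{Construction of Bloch solutions}

Assume the hypotheses of Theorem \ref{T2}. Put $D_j=\dv\tau_j$ and
$D'_j=\dv\sigma_j$.

\begin{lem}\label{cop}
The function $\sigma_j$ is coprime to $\tau_j$ and to $\tau_j^+$. No prime divisor is
a zero of all $\sigma_{j+n}$, $n\ge0$, or of all $T^{-n}\sigma_{j+n}$, $n\ge0$.
\end{lem}

\begin{proof}
Suppose that $\sigma_j$ and $\tau_j^+$ vanish on a prime divisor $Z$. By (\ref{disc})
for $j-1$, so does $\tau_j\sigma_{j-1}^+$, and by coprimality so does $\tau_j$.
Suppose that $\tau_j^+$ and $\sigma_j^+$ vanish on $Z$. By (\ref{disc}) so does
$\tau_{j+1}^+\sigma_j$, and hence $\sigma_j$. So if two consecutive terms of the
sequence $\dots,\tau_j,\sigma_j,\tau_j^+,\sigma_j^+,\dots$ vanish on $Z$, all earlier
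terms do. Then $D_j$ has infinitely many components, which is absurd.

In the same way, if $\sigma_{l+1}$ and one of $\sigma_l,\sigma_l^+$ vanish on $Z$,
then so does the other. Hence the finite set of common prime divisors of the
$\sigma_{j+n}$ is stable under translation by $U$, and that of the
$T^{-n}\sigma_{j+n}$ is stable under translation by $-U$. Both sets are empty.
\end{proof}

Consider the following elements of $K$:
\[
v_j=\frac{\tau_j\tau_{j+1}^+}{\tau_j^+\tau_{j+1}},\qquad
w_j=\frac{\tau_j\sigma_j^+}{\tau_j^+\sigma_j},\qquad
v'_j=\frac{\sigma_j\sigma_{j+1}^+}{\sigma_j^+\sigma_{j+1}}.
\]
They satisfy
\begin{equation}\label{bianchi}
(T-w_{j+1})(T-v_j)=(T-v'_j)(T-w_j).
\end{equation}
Indeed, by (\ref{disc}) both sides annihilate $\tau_{j+1}/\tau_j$ and
$\sigma_j/\tau_j$, and the Casoratian of these two functions is not zero.

By Lemma \ref{cop}, the set $\cS_j=\{(1,D_j),\,(T-w_j,D_j')\}$ is admissible for
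$D_j$. The operator $(T-v'_{j+n-1})\cdots(T-v'_j)$ is monic, with last coefficient
$\pm\sigma_j\sigma_{j+n}^+/(\sigma_j^+\sigma_{j+n})$. Pair it with the divisor
$D'_{j+n}$. By the same lemma, finitely many of these pairs form an admissible set
$\cS'_j$ for $D'_j$.

Let $\psi_{j+1}=(T-v_j)\psi_j$ in any $K[T,T^{-1}]$-module. Put $\phi_j=\tau_j\psi_j$,
$\rho_j=\sigma_j(T-w_j)\psi_j$ and $[f,g]=fg^+-f^+g$. Then
\begin{equation}\label{fourd}
\begin{aligned}
\tau_j^+\phi_{j+1}&=[\tau_{j+1},\phi_j],&\qquad\tau_j^+\rho_j&=[\sigma_j,\phi_j],\\
\sigma_j^+\rho_{j+1}&=[\sigma_{j+1},\rho_j],&
\tau_{j+1}\rho_j&=\sigma_j\phi_{j+1}-\sigma_{j+1}\phi_j .
\end{aligned}
\end{equation}
The first row holds by definition. The third identity is (\ref{bianchi}), and the
fourth follows from the first row and (\ref{disc}).

Fix $n\ge1$. Let $E$ be the quotient of $K[T,T^{-1}]$ by the left ideal generated by
$(T-v_{n-1})\cdots(T-v_0)$. Let $\psi_0\in E$ be the class of $1$. Then
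$\psi_0,\dots,\psi_{n-1}$ is a $K$-basis of $E$, and $\psi_j=0$ for $j\ge n$.

\begin{lem}\label{bundle}
There is a sheaf $\cG_n$ of length $n$ on $G$ such that $E$ is the space of rational
sections of $\Phi(\cG_n)$, and $\psi_0$ is a Bloch solution for $\cS_0$ with values
in $\cG_n$.
\end{lem}

\begin{proof}
Let $Z$ be a prime divisor. For large $x$ the functions $T^{-x}\tau_j$, $0\le j\le n$,
are units at $Z$. Since $T\psi_j=v_j\psi_j+\psi_{j+1}$, the $\cO_{X,Z}$-lattice
$\cE_Z\subset E$ spanned by the $T^{-x}\psi_j$ is the same for all large $x$.
Clearly $T\cE_{Z+U}=\cE_Z$.

We claim that all $T^{-x}\phi_j$ and $T^{-x}\rho_j$ lie in $\cE_Z$, in the sense that
their coordinates have no pole on $Z$. For large $x$ this follows from the definition
and the last identity in (\ref{fourd}). Assume it for $x$, and apply $T^{-x}$ to
(\ref{fourd}). The first row controls the products of $\phi_j^+$ with the coprime
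functions $\tau_{j+1}$ and $\sigma_j$. Hence $T^{1-x}\phi_j\in\cE_Z$ for all $j$.
The third identity and the shift of the fourth control the products of $\rho_j^+$
with $\sigma_{j+1}$ and $\tau_{j+1}^+$. These are coprime by Lemma \ref{cop}, so
$T^{1-x}\rho_j\in\cE_Z$. This proves the claim. In particular $\rho_0\in\cE_Z$, and
\begin{equation}\label{incl}
\tau_j\psi_j\in\cE_Z\qquad\text{for all }j\ge0\text{ and all }Z .
\end{equation}

Put $\omega=\psi_0\wedge\dots\wedge\psi_{n-1}$. The element $(\tau_0/\tau_n)\omega$ is
$T$-invariant, so it generates $\det\cE_Z$. Together with (\ref{incl}), this shows that
the $\psi_j$ form a basis of $\cE_Z$ unless $Z$ is a component of $D_0+\dots+D_n$.
So the lattices define a linearized reflexive coherent sheaf $\cE$.

The subspaces spanned by $\psi_j,\dots,\psi_{n-1}$ are $T$-stable. They define a
filtration of $\cE$ with linearized quotients of rank one. By density the quotients
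are translation-invariant line bundles, so they lie in $\Pic^0(X)$. By Mukai's
theorem $\cE=\Phi(\cG_n)$. The conditions $\cS_0$ say that $\phi_0$ and $\rho_0$ have
no poles, and this has been proved.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\cC$ be the sheaf attached to $\cS_0$. By Lemma \ref{bundle} and (\ref{corep})
there is a homomorphism $\cC\to\cG_n$. It is surjective. Indeed, its image
corresponds to a $T$-stable subspace of $E$ containing $\psi_0$, and $\psi_0$
generates $E$. Thus $\cC|_G$ has quotients of every finite length, so its support
contains a curve. This curve is not complete. Its closure therefore meets
$G_+\cup G_-$, and hence $G_+$. So Lemmas \ref{inf} and \ref{dense} apply to $\cS_0$,
and in the same way to each $\cS_j$.

Let $\psi_j$ be a non-zero Bloch solution for $\cS_j$ over the function field of its
curve. By (\ref{fourd}), $\tau_j^+\phi_{j+1}$ and $\sigma_j\phi_{j+1}$ have no poles
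in $z$. Hence $\phi_{j+1}$ has none. Then $\tau_{j+1}^+\rho_{j+1}$ and
$\sigma_j^+\rho_{j+1}$ have no poles, so $\rho_{j+1}$ has none. Thus $(T-v_j)\psi_j$
solves $\cS_{j+1}$. By iteration, $\psi'_j=(T-w_j)\psi_j$ solves $\cS'_j$. Both are
non-zero, because $\psi_j$ and $T\psi_j$ are independent over $K$.

By Lemma \ref{inf}, all the sets $\cS_j$ and $\cS'_j$ therefore have the same curve
$\G=\G_0$. Their solutions are unique up to factors in $\bC(\G)$. Normalize them so
that $\psi_{j+1}=(T-v_j)\psi_j$ for all $j\in\bZ$, and put $i(z)=\cP_z|_\G$.
Lemma \ref{dense} gives subsheaves $\cF_j,\cF'_j$ of the constant sheaf $\bC(\G)$
whose theta divisors are $D_j$ and $D'_j$.

The module generated by $\psi_{j+1}$ has $K$-codimension one in the module generated
by $\psi_j$. The order of the pole at $P_+$ grows by one, and the order at $P_-$ is
unchanged. Hence $\cF_{j+1}\subset\cF_j(P_+)$, with quotient of length one at a point
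$Q_j\in G$. In the quotient we have $T\psi_j=v_j\psi_j$. So $Q_j$ is the point of $G$
given by the multipliers of $\tau_{j+1}/\tau_j$. These do not depend on $j$ if
(\ref{pot}) is $\Lambda$-periodic.

In the same way $\cF'_j\subset\cF_j(P_+)$, with quotient at the point given by the
multipliers of $\sigma_j/\tau_j$. By (\ref{disc}) these do not depend on $j$. The two
subsheaves are distinct, since $v_j\ne w_j$. By (\ref{bianchi}) their intersection
contains $\cF'_{j+1}(-P_+)$, and it equals this sheaf by a count of colengths.
Finally, the kernel of $i$ preserves all $D_j$ and $D_j'$, so it is trivial
under (i).\qed

\subsection{Quasiperiodic solutions}

We now assume the hypotheses of Theorem \ref{T3}. Below, \emph{general} means outside
a countable set. For general $\nu$, Theorem \ref{T2} gives a curve
$\G_\nu\subset\ol G$.

The point $Q=Q_j$ depends neither on $j$ nor on $\nu$. In case (b) this holds because
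$b_\lambda(\nu)$ is linear in $\nu$. In case (a) the multipliers of $\tau_1/\tau_0$
have periods $1$ and $N$ in $\nu$, so they are constant if $N$ is irrational. If $N$
is rational, we may replace it by a multiple that is a positive integer. Then their
$N$-th powers are constant.

\begin{lem}\label{rigid}
The curve $\G_\nu$ is the same for all general $\nu$.
\end{lem}

\begin{proof}
The sheaf $\cG_n$ of Lemma \ref{bundle} is the stalk $(\cF_0/\cF_n)_Q$, since the two
linearized bundles have the same space $E$ of rational sections. If
$f\in\cO_{G,Q}$ does not vanish identically on $\G_\nu$, then $(\cF_0/f^l\cF_0)_Q$
has finite length. Hence
\begin{equation}\label{ann}
f|_{\G_\nu}=0\quad\Longleftrightarrow\quad
\text{some fixed power of $f$ annihilates all }\cG_n .
\end{equation}
In particular $\G_\nu$ is determined by $Q$ and the divisors $D_j$.

Suppose that $N$ is irrational. Then $\G_\nu$ is constant on a general coset of
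$\bZ+N\bZ$. The conditions $\cS_0$ depend holomorphically on $\nu$ in the complement
$\Omega$ of a discrete set. The set of $\nu\in\Omega$ for which $\Supp\cC$ contains a
given curve is analytic. For our curve it has accumulation points in $\Omega$, so it
is all of $\Omega$.

In the remaining cases we have the following data: an irreducible projective variety
$\cT$, a holomorphic map $\zeta\colon\Omega\to\cT$ with Zariski dense image, and
effective divisors $\mathbf D_j$ on $X\times\cT$. The $\mathbf D_j$ lie in finitely
many numerical classes, and their fibres over $\zeta(\nu)$ are the $D_j$. For integer
$N$, take $\zeta=(D_0,\dots,D_{N-1})$ in a product of Hilbert schemes, and note that
$D_{j+N}=D_j+NW$. In case (b), take $\zeta=\nu V\in X'$, and pull back $\dv\vartheta$
by the maps $(z,\zeta)\mapsto\iota(z-jW)+\zeta-jV$.

The inclusions (\ref{incl}), for all $n$, concern the orders of countably many
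rational functions along countably many divisors. All of these are defined by $Q$ and
the $\mathbf D_j$. So, outside a countable union of proper closed subsets of $\cT$,
the inclusions hold on a fibre if and only if they hold on the generic fibre. For
general $\nu$ the point $\zeta(\nu)$ avoids these subsets. Take two such values
$\nu_1,\nu_2$ with distinct images. Let $B$ be the normalization of an irreducible
curve in $\cT$ through both images, and let $b_1,b_2\in B$ lie over them.

Pull the $\mathbf D_j$ back to $X\times B$ and discard their components of the form
$X\times\{b\}$. Their degrees on $\{0\}\times B$ then lie in $[0,M]$, with $M$
independent of $j$. Define the lattices $\cE_Z$ on $X\times B$ as in
Lemma \ref{bundle}. The inclusions (\ref{incl}) hold along the prime divisors that
dominate $B$, by the choice of $B$. They hold trivially along the fibres
$X\times\{b\}$.

So we obtain a linearized reflexive sheaf $\cE$ on $X\times B$, with a filtration
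whose quotients are torsion-free of rank one. All these sheaves are locally free,
because the exceptional set is a union of fibres and has codimension at least two.
The quotients are $\cO(\mathbf D_{j+1}-\mathbf D_j)$, as one sees from the divisor of
$\psi_j$. The Fourier transform commutes with base change, so $\cO_{G,Q}$ acts on
$\cE$. On the fibres over $b_1$ and $b_2$ this is its action on $\Phi(\cG_n)$.

The bundle $\cE|_{\{0\}\times B}$ is filtered by line bundles with degrees in
$[-M,M]$. So a non-zero endomorphism of it vanishes at $b_1$ to order at most $2M$,
whatever $n$ is. If $f$ vanishes on $\G_{\nu_1}$, its action vanishes at $b_1$. Hence
$f^{2M+1}$ acts by zero for all $n$. By (\ref{ann}), $f$ vanishes on $\G_{\nu_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\G_0$ be the common curve, $C$ its normalization, and $\wt\cF_j=\cO_C\cF_j$. By
Lemma \ref{dense}, $\wt\cF_{j+1}=\wt\cF_j(P_+-E_j)$, where $E_j$ is an effective
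divisor supported above $Q$. Its multiplicity at a point $\gamma$ is the order of
$(T-v_j)\psi$ along $X\times\{\gamma\}$, where $\psi$ is a local Bloch solution for
$\cS_j$ that is non-zero at $\gamma$.

The Bloch solutions for $\cS_0$ form a reflexive sheaf of rank one on the smooth
connected surface $C\times\Omega$. This sheaf is a line bundle. A local generator
$\psi$ does not vanish identically along $\{\gamma\}\times\Omega$, and the order of
$(T-v_0)\psi$ at $\gamma$ is constant outside a discrete set of $\nu$. So for general
$\nu$ all $E_j$ equal one divisor, which does not depend on $\nu$.

The length of $\wt\cF_j/\cF_j$ is bounded, since $\cF_j$ contains the product of
$\wt\cF_j$ with the conductor. At each step this length changes by $1-\deg E_j$.
Hence $E_j$ is a single point $P_0$. Near $Q$ we then have
$\cF_{j+1}=\cF_j\cap\wt\cF_{j+1}$, and so $\cF_j=\cF_{j-n}\cap\wt\cF_j$ for all
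$n\ge0$.

Pass to completions at $Q$. Let $I_j$ be the direct summand of $\wt\cF_j$ on the
branch $P_0$. For large $n$ it lies in the product of $\wt\cF_{j-n}$ with the
conductor, hence in $\cF_{j-n}$. So $I_j\subset\cF_j$. Also
$I_j\subset\cF'_{j-n}$ for large $n$, because $\cF'_{j-n}$ has colength at most one in
$\cF_{j-n}$. Since $\cF'_j=\cF'_{j-n}\cap\cF_j$, we get $I_j\subset\cF'_j$.

Thus $I_j$ is a direct summand of both $\cF_j$ and $\cF'_j$. So all these sheaves are
direct images from the curve $\G$ obtained from $\G_0$ by separating and normalizing
the branch $P_0$. On $\G$ the point $P_0$ is smooth, and
$\cF_{j+1}=\cF_j(P_+-P_0)$.
\end{proof}

\begin{rem}\label{last}
(1) After a linear change of variables the BDHE reads
\[
\tau^+_{j,m}\tau_{j+1,m+1}=[\tau_{j+1,m},\tau_{j,m+1}].
\]
Suppose that $Y=X$ and that $\tau_{j+1,m}$ and $\tau_{j,m+1}$ are always coprime.
Then Theorem \ref{T2} applies to each pair of consecutive values of $m$. A solution
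of $\cS_j$ for $m+1$ solves $\cS'_j$ for $m$. Hence all $\tau_{j,m}$ are theta
functions of rank one sheaves on one curve. We do not know a discrete analogue of
case (B), with no coprimality assumption.

(2) Theorem \ref{T2} fails as stated when $Y\ne X$. Take a solution of degree one on
an elliptic curve $Y$. Multiply $\tau_j$ and $\sigma_j$ by two coprime theta functions
of degree one on a second elliptic curve $Y'$, and let $X=Y\times Y'$. The conclusion
would make $X$, with the product principal polarization, a factor of the Jacobian of
the normalization of $\G$. This is impossible.

If $Y$ is connected and non-zero, the theorem does apply to the restriction of the
solution to a very general coset of $Y$. So the lattice functions $\tau_j(z+nU)$ are
still algebro-geometric. The discrete equation with finite or disconnected $Y$ is not
settled here.
\end{rem}

\end{document}
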